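\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsbsy}
\def\C{\mathbb{C}}
\def\ii{\mathrm{i}}
\def\g{\mathfrak{g}}
\def\fa{\mathfrak{a}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\osp{\mathfrak{osp}}
\def\HH{\mathcal{H}}
\def\HT{\widetilde{\mathcal{H}}}
\def\cS{\mathcal{S}}
\def\UU{\mathcal{U}}
\def\LL{\mathcal{L}}
\def\MM{\mathcal{M}}
\def\Sym{\mathfrak{S}}
\def\bla{\boldsymbol{\lambda}}
\def\bmu{\boldsymbol{\mu}}
\def\om{\omega}
\def\ad{\mathrm{ad}}
\def\Ad{\mathrm{Ad}}
\def\av{\mathrm{av}}
\def\Fac{\mathrm{Fac}}
\def\Irr{\mathrm{Irr}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\Spin{\mathrm{Spin}}
\def\diag{\mathrm{diag}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{theointr}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

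\title{Infinitesimal Hecke algebras of arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We decompose the Lie subalgebra of the group algebra of a finite group that is generated by an arbitrary set of generators of the group. For the reflections of a complex reflection group this is Marin's infinitesimal Hecke algebra. For its deformations arising from KZ systems we find, for every irreducible reflection group of rank at least $2$, the exact set of parameters at which the semisimple part is the generic one. For the groups $G(de,e,r)$ with $r\ge3$ we give the decomposition at all parameters.

\section{Introduction}

Let $G$ be a finite group and $\UU$ a set of generators of $G$. We write $\HH(\UU)$ for the Lie subalgebra of $\C G$ generated by $\UU$, and $\g'$ for the derived algebra of a Lie algebra $\g$.

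When $G=W$ is a complex reflection group and $\UU$ consists of its pseudo-reflections, $\HH(\UU)$ is the infinitesimal Hecke algebra of $W$. It controls the Zariski closure of the braid group in the Hecke algebra. Marin decomposed it for the symmetric groups in \cite{M1}, for the groups generated by reflections of order $2$ in \cite{IH2}, and for the other irreducible reflection groups in \cite{IH3}. The last two proofs run through the Shephard--Todd list, using rank estimates and, for exceptional groups, machine computations. Later work has added a grading in the case of order $2$ \cite{IH4}, and has treated a super analogue for the symmetric groups \cite{DK}. In another direction, the Lie algebras generated by Pauli matrices are classified in \cite{ACEB}.

Here we make no assumption on $G$ or on $\UU$. In \S2 we split each irreducible representation of $G$ into tensor \emph{factors} $\theta$, according to which generators commute in it. If $\UU$ is one conjugacy class, the factors are just the irreducible representations of dimension at least $2$. We define an explicit relation $\approx$ on the set $\Fac$ of factors, and attach to each factor a Lie algebra $\LL(\theta)$. It is $\fsl(U)$ if $\theta$ is a twisted exterior power of a reflection group acting on $U$. It is $\fso(U)$ if $\theta$ is a twisted spin representation of a group generated by plane rotations of $U$. Otherwise it is $\osp(V_\theta)$ or $\fsl(V_\theta)$, according to whether $\theta$ is self-dual up to a prescribed twist.

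\begin{theointr}\label{T1}
Let $\UU$ be any generating set of a finite group $G$. The Lie algebra $\HH(\UU)$ is reductive, the sums of the conjugacy classes meeting $\UU$ form a basis of its center, and its decomposition into simple ideals is
$$\HH(\UU)'\simeq\bigoplus_{\theta\in\Fac/\approx}\LL(\theta).$$
If some $\theta(s)$ has at least three eigenvalues, then $\LL(\theta)=\fsl(V_\theta)$ and $\theta$ is alone in its class.
\end{theointr}

The proof uses no classification of finite groups and no computer. We deduce the structure theorem of \cite{IH3} from our results in \S7, where we also give examples outside reflection groups.

We then turn to deformations. Let $\cS\subset G$ be a generating set stable under conjugation, and put $\HH=\HH(\cS)$. A \emph{parameter} $\tau$ assigns to each class $c\subset\cS$, made of elements of order $e_c$, a function $\tau_c$ on the group $\mu_{e_c}$ of $e_c$-th roots of unity. We let $\HH(\tau)$ be the Lie algebra generated by the elements $x_s=\tau_c(s)\in\C G$ for $s\in c\subset\cS$. For the distinguished reflections of $W$ these are the residues of the KZ connection, and $\HH(\tau)$ is the algebra $\HH(\underline{\bla})$ of \cite{IH3}, with $\tau_c(\zeta)=\sum_k\lambda_k^c\zeta^k$.

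Theorem 2 of \cite{IH3} gives $\HH(\tau)'=\HH'$ when, for each $c$, the differences $\tau_c(a)-\tau_c(b)$ with $a\ne b$ are all distinct and nonzero. Only the pairs with the same ratio $a/b$ need to be compared. We call $\tau_c$ \emph{non-resonant} if
$$\zeta\mapsto\tau_c(\om\zeta)-\tau_c(\zeta)\quad\text{is injective on $\mu_{e_c}$ for every }\om\in\mu_{e_c}\setminus\{1\},$$
and we call $\tau$ non-resonant if every $\tau_c$ is. We say that $\tau$ \emph{detects} the factor $\theta$ if, for some $s$ in the domain of $\theta$, of class $c$, the function $\tau_c$ is not constant on the spectrum of $\theta(s)$.

\begin{theointr}\label{T2}
\begin{enumerate}
\item For any $(G,\cS)$ and any non-resonant $\tau$, the Lie algebra $\HH(\tau)$ is reductive, its center is spanned by the $\sum_{s\in c}x_s$, and $\HH(\tau)'$ is the sum of the simple ideals $\LL(\theta)$ of $\HH'$ such that $\tau$ detects $\theta$.
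\item Let $W$ be an irreducible complex reflection group of rank at least $2$ and $\cS$ its set of distinguished reflections. Then $\HH(\tau)'=\HH'$ if and only if $\tau$ is non-resonant and detects every factor. The second condition follows from the first if all $\tau_c$ are injective, or if $W=G(de,e,r)$.
\end{enumerate}
\end{theointr}

The identity function is non-resonant. So the Lie algebra generated by the distinguished reflections always has the same semisimple part as the one generated by all reflections. This corrects a statement in \cite[\S7.1]{IH3}; see \S7.1 below.

For the infinite series we also treat the resonant parameters, of which \cite{IH3} considers only special values.

\begin{theointr}\label{T3}
Let $W=G(de,e,r)$ with $r\geq3$. For every $\tau$, the semisimple part of $\HH(\tau)$ is a direct sum of special linear, symplectic and even orthogonal Lie algebras, indexed by the explicit combinatorial data of theorem \ref{series}.
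\end{theointr}

For the exceptional groups and for $G(de,e,2)$ at resonant parameters, we prove that $\HH(\tau)'\neq\HH'$ but we do not decompose $\HH(\tau)'$. For $G_4$ and $G_{25}$ this was done by computer in \cite[\S7.2]{IH3}.

The method is to show that the Lie algebra contains many idempotents, up to central elements. The comparison of $\Ad(s)$ with $\ad(s)$ that we use for this goes back to \cite{IH2} and \cite[\S8]{IH3}. We then apply the list, due to Serre \cite{Se} and Deligne \cite{De}, of the representations in which a cocharacter has only two weights. The idea of attacking braid group images through such a list is due to Freedman, Larsen and Wang \cite{FLW}, who proved and used a multiplicative analogue of it for the Hecke algebras of type $A$. Consequences for Zariski closures are stated in \S6.

\section{Infinitesimal Hecke algebras}

We work over $\C$. The traceless part of an endomorphism $y$ is denoted $y^0$. For $y\in\C G$ we put $\av(y)=|G|^{-1}\sum_{g}gyg^{-1}$. This map kills commutators and fixes $Z(\C G)$.

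In \S2 and \S3, $\cS$ is any finite set of invertible elements of finite order of $\C G$ that generates $\C G$ as an algebra. It need not lie in $G$. For $s\in\cS$ of order $e_s$, a root $\zeta\in\mu_{e_s}$ and a function $\sigma$ on $\mu_{e_s}$, we set
$$p_{s,\zeta}=\frac1{e_s}\sum_{k=0}^{e_s-1}\zeta^{-k}s^k,\qquad \sigma(s)=\sum_\zeta\sigma(\zeta)p_{s,\zeta}.$$
We let $\HT=\HT(\cS)$ be the Lie algebra generated by all the idempotents $p_{s,\zeta}$.

\subsection{Reduction to idempotents}

\begin{lemma}\label{ideal}
The Lie algebra $\HT$ is reductive, with center contained in $Z(\C G)$. Let $\g$ be the Lie algebra generated by a subset $X\subset\HT$, and assume that all $p_{s,\zeta}$ normalize $\g$. Then $\g$ is the direct sum of the span of $\av(X)$ and of the simple ideals of $\HT'$ that do not commute with $X$. In particular, $\g'=\HT'$ if $X$ generates the algebra $\C G$.
\end{lemma}

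\begin{proof}
The first assertion is proved as in \cite[prop. 2.2]{IH2}. Since $\HT$ generates $\C G$, the module $\bigoplus_{\rho\in\Irr(G)}V_\rho$ is faithful and semisimple for $\HT$, and the center of $\HT$ is central in $\C G$.

By assumption $\g$ is an ideal of $\HT$, so it is the sum of a central subspace and of some simple ideals. The central subspace is $\av(\g)$, which is spanned by $\av(X)$. A simple ideal lies outside $\g$ exactly when it commutes with $\g$, that is, with $X$.
\end{proof}

\begin{lemma}\label{nonres}
Let $s\in G$ and let $\sigma$ be a non-resonant function on $\mu_{e_s}$. A subspace of $\C G$ that is stable under $\Ad(s)$ and $\ad(\sigma(s))$ is stable under every $\ad(p_{s,a})$.
\end{lemma}

\begin{proof}
Write $p_a=p_{s,a}$. We have $\C G=\bigoplus_{a,b}p_a\,\C G\,p_b$, and the two operators act on the summand $(a,b)$ by $a/b$ and $\sigma(a)-\sigma(b)$. If $a\neq b$, non-resonance says that this pair of eigenvalues occurs on no other summand. So if the subspace contains $y$, it contains $p_ayp_b$ for all $a\ne b$. It therefore contains $[p_a,y]=\sum_{b\neq a}(p_ayp_b-p_byp_a)$.
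\end{proof}

Let $\UU$ generate $G$. We form $\UU^\flat\subset\C G$ by keeping the elements of odd order of $\UU$, and replacing each $s$ of even order by the involutions $\sigma(s)$, where $\sigma:\mu_{e_s}\to\{\pm1\}$ runs over the functions with $\sigma(-\zeta)=-\sigma(\zeta)$. These functions span all odd functions, so $\UU$ lies in the span of $\UU^\flat$.

\begin{prop}\label{reduction}
The Lie algebra $\HH(\UU)$ is reductive, with center spanned by $\av(\UU)$, and $\HH(\UU)'=\HT(\UU^\flat)'$. If $\UU$ is stable under conjugation, then also $\HH(\UU)'=\HT(\UU)'$.
\end{prop}

\begin{proof}
Let $s\in\UU$. On $p_{s,a}\C Gp_{s,b}$ the operators $\ad(s)$ and $\ad(\sigma(s))$ act by $a-b$ and $\sigma(a)-\sigma(b)$. For numbers of modulus $1$, an equality $a-b=a'-b'\neq0$ forces $(a',b')$ to be $(a,b)$ or $(-b,-a)$. The second alternative does not arise if $e_s$ is odd. Hence $\ad(\sigma(s))$ is a polynomial in $\ad(s)$ for every $\sigma$ if $e_s$ is odd, and for every odd $\sigma$ if $e_s$ is even. We conclude by lemma \ref{ideal} with $\cS=\UU^\flat$.

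If $\UU$ is stable under conjugation, so is $\HH(\UU)$. The function $\zeta\mapsto\zeta$ is non-resonant, so lemmas \ref{nonres} and \ref{ideal} apply with $\cS=\UU$.
\end{proof}

In theorem \ref{T1}, the set $\Fac$ is the one attached below to $\cS=\UU$ if $\UU$ is stable under conjugation, and to $\cS=\UU^\flat$ otherwise.

\subsection{Factors}

Let $\rho\in\Irr(G)$ with $\dim\rho>1$. Consider the graph whose vertices are the $s\in\cS$ with $\rho(s)$ not scalar, two of them being joined when their images do not commute. Let $\Gamma_1,\dots,\Gamma_l$ be its connected components.

The algebras $A_j$ generated by the $\rho(\Gamma_j)$ commute with each other and generate $\End(V_\rho)$. So each has zero radical and trivial center. It follows that $V_\rho=V_1\otimes\dots\otimes V_l$ with $A_j=\End(V_j)$. An element $s\in\Gamma_j$ acts on $V_j$ alone, by an operator $\theta_j(s)$.

The maps $\theta_j:\Gamma_j\to\GL(V_j)$ are the \emph{factors} of $\rho$. Two factors are isomorphic if they have the same domain and are simultaneously conjugate. We let $\Fac$ be the set of isomorphism classes of factors of all $\rho$, and write $V_\theta$ for the space of $\theta$.

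If $\cS\subset G$ is stable under conjugation, each $\Gamma_j$ is a union of classes, because $\rho(G)$ normalizes $A_j$. Then $\theta_j$ is an irreducible representation of the normal subgroup generated by $\Gamma_j$.

A factor $\theta$ with domain $\Gamma$ is \emph{quadratic} if each $\theta(s)$ has exactly two eigenvalues $\alpha_s,\beta_s$. In that case its \emph{dual} is the map
$$\theta^\vee(s)=\alpha_s\beta_s\,{}^t\theta(s)^{-1}=\alpha_s+\beta_s-{}^t\theta(s).$$
An isomorphism $\theta\simeq\theta^\vee$ is a symmetric or alternating nondegenerate form on $V_\theta$. Its Lie algebra is denoted $\osp(V_\theta)$. We single out two further kinds of quadratic factors.

An \emph{exterior model} consists of a space $U$ of dimension $n\geq2$ and, for $s\in\Gamma$, a diagonalizable pseudo-reflection $g_s\in\GL(U)$ and a scalar $a_s$. The factor $\theta$ has this model if it is isomorphic to $s\mapsto a_s\Lambda^kg_s$ for some $1\le k\le n-1$.

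A \emph{spin model} consists of a nondegenerate quadratic space $U$ of dimension $n\geq7$ and, for $s\in\Gamma$, an orthonormal pair $(u_s,v_s)$ and scalars $a_s,b_s$, such that the $u_s,v_s$ span $U$. The factor $\theta$ has this model if it is isomorphic to $s\mapsto a_s+b_su_sv_s$ acting on a simple module of the even Clifford algebra of $U$. Our convention in the Clifford algebra is $u^2=\langle u,u\rangle$.

We put
$$\LL(\theta)=\begin{cases}\fsl(U)&\text{if $\theta$ has an exterior model on $U$,}\\
\fso(U)&\text{if $\theta$ has a spin model on $U$,}\\
\osp(V_\theta)&\text{if $\theta$ has no model, is quadratic, and $\theta\simeq\theta^\vee$,}\\
\fsl(V_\theta)&\text{otherwise.}\end{cases}$$
We write $\theta_1\approx\theta_2$ if the two factors have the same domain and are isomorphic, or dual to each other, or have a common model. By proposition \ref{reduction}, theorem \ref{T1} follows from the next statement, which is proved in \S3.

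\begin{theo}\label{struct}
The relation $\approx$ is an equivalence relation, $\LL(\theta)$ is a simple Lie algebra that is well defined up to isomorphism, and $\HT(\cS)'\simeq\bigoplus_{\theta\in\Fac/\approx}\LL(\theta)$.
\end{theo}

\section{Proof of the structure theorem}

\subsection{Projectors in irreducible Lie algebras}

Let $\fa$ be a simple Lie algebra and $V$ a nontrivial irreducible module. We call $h\in\fa$ \emph{special for $V$} if it acts as $P^0$ for a projector $P\neq0,1$. Such a $P$ is determined by $h$.

For $y\in\End(U)$ we write $y^{[k]}$ for its action on $\Lambda^kU$ as a derivation. If $q$ is a projector of rank one, then $q^{[k]}$ is a projector and
\begin{equation}\label{ext}
\Lambda^k(1+cq)=1+c\,q^{[k]}\qquad(c\in\C).
\end{equation}
For a quadratic space $U$ we view $\fso(U)$ inside the Clifford algebra. Its semisimple elements with eigenvalues $1,-1,0,\dots,0$ on $U$ are the $\frac\ii2uv$ with $(u,v)$ orthonormal.

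\begin{prop}[Serre \cite{Se}, Deligne {\cite[1.3.9]{De}}]\label{list}
If $\fa$ contains an element that is special for $V$, then we are in one of the following cases.
\begin{itemize}
\item[(L)] $\fa=\fsl(V)$.
\item[(E)] $\fa=\fsl(U)$ and $V=\Lambda^kU$ with $2\le k\le\dim U-2$. The special elements are the $\pm q^0$, with $q$ a projector of rank one of $U$.
\item[(O)] $\fa=\fsp(V)$ with $\dim V\ge4$, or $\fa=\fso(V)$ with $\dim V\geq10$ even. Special elements have eigenvalues $\pm\frac12$.
\item[(S)] $\fa=\fso(U)$ with $\dim U=7$ or $\dim U\ge9$, and $V$ is a spin or half-spin module. The special elements are the $\frac\ii2uv$.
\item[(T)] $\fa=\fso_8$, and $V$ is one of its three irreducible modules $U_1,U_2,U_3$ of dimension $8$. Let $C_j$ be the class of the elements $\frac\ii2uv$ of $\fa=\fso(U_j)$. The special elements for $U_j$ are those of the two classes $C_{j'}$ with $j'\neq j$.
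\end{itemize}
\end{prop}

We recall how the list is obtained. A special element $h$ may be taken dominant. The eigenvalues of $\ad(h)$ lie in $\{0,\pm1\}$, so $h$ is a minuscule fundamental coweight. If $\varpi$ is the highest weight of $V$, the condition on $h$ reads $\langle\varpi-w_0\varpi,h\rangle=1$. Each fundamental weight contributes a positive integer to the left side, so $\varpi$ is fundamental. The solutions are then read off the tables of root systems.

\begin{lemma}\label{three}
If $\C+\fa\subset\End(V)$ contains three nonzero, pairwise orthogonal projectors, then $\fa=\fsl(V)$.
\end{lemma}

\begin{proof}
In cases (O), (S) and (T), each of them would have rank $\frac12\dim V$, which is impossible. In case (E), each is $q^{[k]}$ or $1-q^{[k]}$ for a rank one projector $q$, and the three $q$ commute. Suppose that two of the $q$ differ. They are then the first two coordinate projectors in some basis of $U$. Since $2\le k\le\dim U-2$, a $k$-element subset of the basis can meet these two vectors in any prescribed way. So the corresponding projectors of $V$ are not orthogonal. Hence the three $q$ coincide, and they provide only two projectors.
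\end{proof}

\begin{lemma}\label{tensor}
Let $\fa_1,\dots,\fa_l$ be the simple ideals of a semisimple irreducible Lie algebra $\g\subset\fsl(V)$. If both $y$ and $y^2$ lie in $\C+\g$, then $y\in\C+\fa_j$ for some $j$.
\end{lemma}

\begin{proof}
We have $V=\bigotimes V_j$ with $\fa_j\subset\fsl(V_j)$. Write $y=c+\sum y_j$ with $y_j\in\fa_j$. For $j\neq j'$, the component of $y^2$ in $\fsl(V_j)\otimes\fsl(V_{j'})$ is $2y_j\otimes y_{j'}$, and it must vanish.
\end{proof}

The next lemma is classical; see \cite[ch.~1]{Ka}.

\begin{lemma}\label{full}
Let $\fk=\fsl(U)$ and $h=q^0$ with $q$ a rank one projector, or let $\fk=\fso(U)$ with $\dim U\geq7$ and $h=\frac\ii2uv$. A subalgebra $\fl\subset\fk$ that contains $h$ and acts irreducibly on $U$ equals $\fk$.
\end{lemma}

\begin{proof}
Grade $\fk$ and $\fl$ by the eigenvalues $-1,0,1$ of $\ad(h)$. The top eigenspace of $h$ on $U$ is a line $D$, which is stable under $\fl_0+\fl_1$. By irreducibility and the Poincar\'e--Birkhoff--Witt theorem, the next eigenspace is $\fl_{-1}D$. Its dimension is $\dim U-1$ in the first case and $\dim U-2$ in the second, which is $\dim\fk_{-1}$. So $\fl_{-1}=\fk_{-1}$. Using $U^*$ and $-h$ we get $\fl_1=\fk_1$. These two subspaces generate a nonzero ideal of $\fk$.
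\end{proof}

\subsection{The simple ideal of a factor}

Let $\theta$ be a factor of $\rho$, with domain $\Gamma$. We have $\rho(\HT)\subset\C\oplus\bigoplus_j\fsl(V_j)$, and projection gives a morphism $\dot\theta:\HT\to\fsl(V_\theta)$. It sends $\sigma(s)$ to $\sigma(\theta(s))^0$ if $s\in\Gamma$, and to $0$ otherwise. Its image $\g_\theta$ is irreducible and traceless, hence semisimple.

By lemma \ref{tensor}, each $\theta(s)^0$ lies in a single simple ideal of $\g_\theta$. Neighbours in $\Gamma$ give the same ideal, and $\Gamma$ is connected. So all $\theta(s)$ act on one tensor factor of $V_\theta$, and $\g_\theta$ is simple.

Thus $\dot\theta$ is nonzero on exactly one simple ideal of $\HT'$, and maps it isomorphically onto $\g_\theta$. We say that $\theta$ \emph{belongs} to this ideal. Since $\bigoplus\rho$ is faithful, some factor belongs to each simple ideal. It remains to prove that $\g_\theta\simeq\LL(\theta)$, and that two factors belong to the same ideal if and only if they are related by $\approx$.

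\begin{lemma}\label{models}
If $\theta$ has an exterior model on $U$, then $\g_\theta$ is the image of $\fsl(U)$. If it has a spin model on $U$, then $\g_\theta$ is the image of $\fso(U)$.
\end{lemma}

\begin{proof}
In the first case write $g_s=1+c_sq_s$ with $q_s$ a rank one projector. By \eqref{ext}, $\g_\theta$ is the image of the subalgebra $\fl\subset\fsl(U)$ generated by the $q_s^0$. It is irreducible on $\Lambda^kU$, hence on $U$, and lemma \ref{full} applies.

In the second case, $\g_\theta$ is the image of the subalgebra $\fl\subset\fso(U)$ generated by the $h_s=\frac\ii2u_sv_s$. So $\fl$ is simple. The $\fl$-module $U$ has no trivial summand, since the images of the $h_s$ span $U$. On each irreducible summand, a given $h_s$ is nonzero, semisimple and traceless, hence of rank at least $2$. Its rank on $U$ is $2$. So $U$ is irreducible, and lemma \ref{full} applies again.
\end{proof}

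If $\theta_1\approx\theta_2$, the two factors belong to the same ideal. This is clear for isomorphic factors. If $\theta_2=\theta_1^\vee$, then $\dot\theta_2=-{}^t\dot\theta_1$ on every $p_{s,\zeta}$. If they have a common model, then for each $(s,\zeta)$ one and the same element of $\fsl(U)$ or $\fso(U)$ acts as $\dot\theta_1(p_{s,\zeta})$ and as $\dot\theta_2(p_{s,\zeta})$; in the exterior case this follows from \eqref{ext}. In each case $\dot\theta_1$ and $\dot\theta_2$ have the same kernel.

\subsection{The factors belonging to a given ideal}

Fix a simple ideal $\fa$ of $\HT'$, and let $h_{s,\zeta}\in\fa$ be the component of $p_{s,\zeta}$. Let $\theta$ belong to $\fa$. Then $h_{s,\zeta}\ne0$ if and only if $s$ is in the domain of $\theta$ and $\zeta$ is an eigenvalue of $\theta(s)$. So the domain and the eigenvalues depend only on $\fa$.

Each nonzero $h_{s,\zeta}$ is special for $V_\theta$. If $P_{s,\zeta}$ is the corresponding projector, then
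\begin{equation}\label{recover}
\theta(s)=\sum_{\zeta\,:\,h_{s,\zeta}\neq0}\zeta\,P_{s,\zeta}.
\end{equation}
In particular the $\fa$-module $V_\theta$ determines $\theta$, and it appears in proposition \ref{list}.

Suppose that $\theta_1,\theta_2$ belong to $\fa$ and that $V_{\theta_2}\simeq V_{\theta_1}^*$ as $\fa$-modules. The projectors of $\theta_2(s)$ are then $1-{}^tP_{s,\zeta}$, where the $P_{s,\zeta}$ are those of $\theta_1(s)$. If there are $N$ eigenvalues, summing gives $1=N-1$. So $\theta_1$ is quadratic, and $\theta_2\simeq\theta_1^\vee$ by \eqref{recover}. Taking $\theta_1=\theta_2$, we see that the $\fa$-module $V_\theta$ is self-dual if and only if $\theta$ is quadratic and $\theta\simeq\theta^\vee$.

We now distinguish three situations.

\smallskip\noindent\emph{Some factor belonging to $\fa=\fsl(U)$ is in case {\rm(E)}.} It is quadratic by lemma \ref{three}. We name the eigenvalues so that $h_{s,\beta_s}=-h_{s,\alpha_s}=q_s^0$, with $q_s$ of rank one. Every factor $\theta$ belonging to $\fa$ has module $\Lambda^kU$ for some $1\le k\le\dim U-1$. By \eqref{recover} and \eqref{ext},
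$$\theta(s)=\alpha_s\Lambda^k\bigl(1+(\beta_s/\alpha_s-1)q_s\bigr).$$
So all these factors have a common exterior model.

\smallskip\noindent\emph{Some factor belonging to $\fa=\fso(U)$ is in case {\rm(S)}, or two non-isomorphic ones are in case {\rm(T)}.} In the latter event we take for $U$ the third module of dimension $8$. The factors are quadratic by lemma \ref{three}, and $h_{s,\beta_s}=\frac\ii2u_sv_s$ for orthonormal pairs $(u_s,v_s)$. These vectors span $U$, because the $h_{s,\beta_s}$ generate $\fa$. The element $\frac\ii2u_sv_s$ is not special for $U$. So every factor $\theta$ belonging to $\fa$ lives on a spin or half-spin module, where
$$\theta(s)=\tfrac12(\alpha_s+\beta_s)+\tfrac\ii2(\beta_s-\alpha_s)u_sv_s.$$
All these factors have a common spin model.

\smallskip\noindent\emph{Neither of the above holds.} Then the factors belonging to $\fa$ are all in case (L), with modules isomorphic or dual to each other, or there is just one of them, in case (O) or (T).

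\smallskip
In each situation the factors belonging to $\fa$ are related by $\approx$. If $\theta$ has a model, then $\g_\theta\simeq\LL(\theta)$ by lemma \ref{models}. If it has none, we are in the third situation. Then $\g_\theta$ is $\osp(V_\theta)$ when $V_\theta$ is self-dual and $\fsl(V_\theta)$ otherwise. This proves theorems \ref{struct} and \ref{T1}.

\section{Generic Hecke algebras}

We prove theorem \ref{T2}. Here $\cS\subset G$ is stable under conjugation, so $\HH'=\HT'$ by proposition \ref{reduction}. The algebra $\HH(\tau)$ is contained in $\HT$ and is stable under $\Ad(G)$.

Let $\tau$ be non-resonant. By lemma \ref{nonres}, all $p_{s,\zeta}$ normalize $\HH(\tau)$, so lemma \ref{ideal} applies with $X=\{x_s\}$. The ideal to which $\theta$ belongs commutes with $X$ if and only if all $\dot\theta(x_s)$ vanish. This means that $\tau$ does not detect $\theta$, and (1) follows.

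Now let $W$ be as in (2). An injective parameter detects every factor. In $G(de,e,r)$ the diagonal reflections commute, so the domain of every factor contains a reflection of order $2$. A non-resonant function on $\mu_2$ is injective, so a non-resonant $\tau$ detects every factor. It remains to show that $\HH(\tau)'\neq\HH'$ when $\tau$ is resonant.

We use Stanley's theorem \cite{St}: any choice of an element of $\mu_{e_c}$ for each class $c\subset\cS$ defines a linear character of $W$.

\begin{lemma}\label{twoev}
Let $s\in\cS$, and let $a\neq b$ in $\mu_{e_s}$. There is a representation $\rho$ of $W$ such that $\rho(s)$ has spectrum $\{a,b\}$ and is not central in $\rho(W)$.
\end{lemma}

\begin{proof}
Twisting by a character, we may assume $a=1$. If $b$ has order $e_s$, take a Galois conjugate of the natural representation. Otherwise $e_s$ is not prime, and the Shephard--Todd classification \cite{LT} leaves two possibilities.

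In the first, $W=G(de,e,r)$ and $s$ is diagonal. We raise the nonzero entries of the monomial matrices to a suitable power. In the second, $W$ is one of $G_8,\dots,G_{11}$, with $e_s=4$ and $b=-1$. Then $s$ maps to a $4$-cycle in $W/Z(W)\simeq\Sym_4$, and we take the irreducible representation of dimension $2$ of $\Sym_4$.
\end{proof}

Suppose that $\tau_c(\om a)-\tau_c(a)=\tau_c(\om b)-\tau_c(b)$ with $\om\neq1$ and $a\neq b$. Choose $s\in c$ and $\rho$ as in the lemma. Let $\eta$ be the character equal to $\om$ on $c$ and to $1$ on the rest of $\cS$. On each generator of $\HH(\tau)$, the representations $\rho$ and $\eta\otimes\rho$ differ by a scalar. So they agree on $\HH(\tau)'$.

On the other hand $y=s-\av(s)$ lies in $\HH'$. We have $\rho(y)\ne0$, because $\rho(s)$ is not central, and $(\eta\otimes\rho)(y)=\om\rho(y)$. Thus $y\notin\HH(\tau)'$, and theorem \ref{T2} is proved.

\section{The infinite series $G(de,e,r)$}

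\subsection{Statement}

Fix $m\geq1$ and $r\geq3$, and put $\widetilde W=G(m,1,r)$ and $W_0=G(m,m,r)$. Let $t_i\in\widetilde W$ be the diagonal reflection with entry $\exp(2\pi\ii/m)$ in position $i$. Let $\cS_0$ be the set of reflections $s_{ij}^\zeta$ of $W_0$, where $s_{ij}^\zeta$ exchanges the coordinate lines $i$ and $j$ with entries $\zeta^{\pm1}\in\mu_m$. It is one conjugacy class of $W_0$. We write $s_{ij}=s_{ij}^1$.

For any function $f:\mu_m\to\C$, let $\g\subset\C\widetilde W$ be the Lie algebra generated by $\cS_0$ and the elements $x_i=f(t_i)$.

This covers all parameters for $W=G(de,e,r)$. If $\tau$ is constant on the class $\cS_0$, then $\HH(\tau)$ is abelian. Otherwise $\HH(\tau)'=\g'$ for $m=de$ and $f(z)=\tau_c(z^e)$, where $c$ is the class of $t_1^e$; if $d=1$ we take $f=0$.

We recall the representation theory of $\widetilde W$ from \cite[ch.~I, app.~B]{Mac}. The irreducible modules $V_{\bla}$ are labelled by the maps $\bla$ from $\mu_m$ to partitions, of total size $r$. The spectrum of $t_i$ on $V_{\bla}$ is the support $I_{\bla}$ of $\bla$. The restriction to $\Sym_r$ is the induction product of the $\bla(z)$. The restriction to $G(m,1,k)$ contains $V_{\bmu}$ for every $\bmu\subset\bla$ of size $k$.

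Let $\eta_\om$ be the character equal to $\om$ on the $t_i$ and to $1$ on $\cS_0$. Let $\epsilon$ be the one equal to $1$ on the $t_i$ and to $-1$ on $\cS_0$. Then $\eta_\om\otimes V_{\bla}=V_{\om\bla}$ and $\epsilon\otimes V_{\bla}^*=V_{\bla^\dagger}$, where $(\om\bla)(z)=\bla(z/\om)$ and $\bla^\dagger(z)$ is the transpose of $\bla(1/z)$.

From now on we only consider those $\bla$ with $\dim V_{\bla}>1$. Put
$$A_{\bla}=\{\om\in\mu_m\mid\om\bla=\bla\text{ and }f(\om z)=f(z)\text{ for all }z\in I_{\bla}\}.$$
The \emph{pieces} of $\bla$ are the irreducible components of the restriction of $V_{\bla}$ to $G(m,|A_{\bla}|,r)$. There are $|A_{\bla}|$ of them, and $t_1$ permutes them transitively. Let $M$ and $N$ be pieces of $\bla$ and $\bmu$.
\begin{itemize}
\item They are \emph{equivalent} if $N\simeq M$ as $W_0$-modules and, for some $\om$, we have $\bmu=\om\bla$ and $f(\om z)-f(z)$ is constant on $I_{\bla}$.
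\item They are \emph{opposite} if $N\simeq\epsilon\otimes M^*$ as $W_0$-modules and, for some $\om$, we have $\bmu=\om\bla^\dagger$ and $f(\om/z)+f(z)$ is constant on $I_{\bla}$.
\end{itemize}
We write $M\approx N$ in either case.

We call $\bla$ a \emph{hook of degree} $k\geq1$ if it has one nonempty part, equal to $[r-k,1^k]$, or two nonempty parts, equal to $[r-k]$ and $[1^k]$. Let $\MM$ be the set of pieces of all the $\bla$ that are not hooks of degree at least $2$.

\begin{theo}\label{series}
For every $f$ the Lie algebra $\g$ is reductive, and its center is spanned by $T=\sum_{s\in\cS_0}s$ and $X=\sum_ix_i$. Its semisimple part is
$$\g'\simeq\bigoplus_{M\in\MM/\approx}\LL(M),$$
where $\LL(M)=\osp(M)$ if $M$ is opposite to itself and $\LL(M)=\fsl(M)$ otherwise. When $\LL(M)$ is orthogonal, $\dim M$ is even and at least $10$.
\end{theo}

\subsection{Irreducible components}

The generators of $\g$ are normal operators on any unitary $\widetilde W$-module. So the orthogonal complement of a $\g$-stable subspace is $\g$-stable, and $\g$ is reductive (this is the argument of \cite[\S4.2]{IH3}).

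For $s\in\cS_0$ we have $\Ad(s)=1-\frac12\ad(s)^2$. Hence $W_0$ acts trivially on $\g/\g'$, and the elements $s-T/|\cS_0|$ and $x_i-X/r$ lie in $\g'$. Since $T$ and $X$ are central in $\C\widetilde W$, these elements generate $\g'$, and $T,X$ span the center of $\g$.

The element $T$ acts on $V_{\bla}$ by a scalar. This gives the following fact, where the normalized trace is the trace divided by the dimension.
\begin{itemize}
\item[($*$)] The normalized trace of $s\in\cS_0$ is the same on all nonzero $W_0$-submodules of $V_{\bla}$.
\end{itemize}
In particular, $s$ is not a scalar on any such submodule. Otherwise all of $\cS_0$ would act by scalars on $V_{\bla}$, which would have dimension $1$.

\begin{lemma}\label{hom}
The pieces are irreducible $\g'$-modules. Two pieces are isomorphic over $\g'$ if and only if they are equivalent. They are dual over $\g'$ if and only if they are opposite.
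\end{lemma}

\begin{proof}
Let $\phi:V_{\bla}\to V_{\bmu}$ be a nonzero $\g'$-linear map. There are constants $c,\kappa$ such that $s\phi-\phi s=c\phi$ for all $s\in\cS_0$ and $x_i\phi-\phi x_i=\kappa\phi$ for all $i$. From $s^2=1$ we get $(c^2-2cs)\phi=0$. If $c\neq0$, then $\cS_0$ acts by scalars on the image of $\phi$, which we have excluded. So $\phi$ is $W_0$-linear.

The group $\widetilde W/W_0$ is cyclic, generated by any $t_i$. So $\Hom_{W_0}(V_{\bla},V_{\bmu})$ has a basis of isomorphisms $\phi_\om$, indexed by the $\om$ with $\bmu=\om\bla$, such that $t_i\phi_\om=\om\phi_\om t_i$. The equation $x_i\phi-\phi x_i=\kappa\phi$ is preserved by conjugating $\phi$ by $t_i$, so it holds for each $\phi_\om$ occurring in $\phi$. For $\phi_\om$ it says that $f(\om z)-f(z)=\kappa$ on $I_{\bla}$.

Conversely, if $f(\om z)-f(z)$ is constant on $I_{\bla}$, then $\phi_\om$ intertwines the generators of $\g$ up to scalars, so it is $\g'$-linear. These $\phi_\om$ thus form a basis of $\Hom_{\g'}(V_{\bla},V_{\bmu})$.

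When $\bmu=\bla$ the constant is $0$, as one sees by summing over $I_{\bla}$. So the commutant of $\g'$ is spanned by the $\phi_\om$ with $\om\in A_{\bla}$. It is commutative, and it equals the commutant of $G(m,|A_{\bla}|,r)$. The pieces are therefore the irreducible $\g'$-submodules of $V_{\bla}$. The criterion for isomorphism follows, because $V_{\bmu}$ is multiplicity free over $W_0$.

Finally, the $\g$-module dual to $V_{\bla}$ is $V_{\bla^\dagger}$, with the usual action of $\cS_0$ and with $x_i$ acting by $-f(t_i^{-1})$. The same computation gives the criterion for duality.
\end{proof}

Let $M$ be a piece and $\g_M$ the image of $\g'$ in $\fsl(M)$. By lemma \ref{tensor}, for each $s\in\cS_0$ the traceless part of $s$ on $M$ lies in one simple ideal of $\g_M$. Conjugation by $W_0$ then preserves each simple ideal, so this ideal does not depend on $s$. Any other simple ideal would be generated by the projections of the commuting elements $x_i$. Hence $\g_M$ is simple.

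The involution $s$ provides a special element, so $(\g_M,M)$ appears in proposition \ref{list}. We examine the cases (S), (T) and (E).

\subsection{The spin cases}

\begin{lemma}\label{nospin}
No piece is in case {\rm(S)} or {\rm(T)}.
\end{lemma}

\begin{proof}
Assume that $M\subset V_{\bla}$ is. The elements of $\cS_0$ are conjugate under inner automorphisms of $\g_M$. So in both cases $M$ is a spin or half-spin module of some $\fso(U)$ with $\dim U\geq7$, on which each $s\in\cS_0$ acts as $\ii u_sv_s$. Since $8\le\dim M\le r!$, we have $r\geq4$. Let $\chi$ be the normalized trace on $M$.

\emph{Step 1: for $s,t\in\cS_0$, we have $\chi(st)\in\{1,\frac14,-\frac12\}$ if $(st)^3=1$, and $\chi(st)\in\{0,\pm1\}$ if $(st)^2=1$.}

The elements $u_sv_s$ generate a subgroup of $\Spin(U)$ with finite image in $\GL(M)$, hence a finite subgroup. It preserves a Euclidean real form of $U$. The plane spanned by $u_s,v_s$ is the $(-1)$-eigenspace of $u_sv_s$ on $U$, so it is real.

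By the theory of principal angles between two real planes, there are orthonormal vectors $u,v,a,b$ and angles $\varphi,\psi$ such that, on $M$,
$$s=\ii uv,\qquad t=\ii(u\cos\varphi+a\sin\varphi)(v\cos\psi+b\sin\psi).$$
Then $st=(\cos\varphi+ua\sin\varphi)(\cos\psi+vb\sin\psi)$. The elements $ua$ and $vb$ commute and have square $-1$. They are traceless on $M$, and so is their product, because $\dim U>4$.

So the four eigenvalues $e^{\ii(\pm\varphi\pm\psi)}$ of $st$ occur with equal multiplicities, and $\chi(st)=\frac12(\cos(\varphi+\psi)+\cos(\varphi-\psi))$. Both cosines lie in $\{1,-\frac12\}$ if $(st)^3=1$, and in $\{\pm1\}$ if $(st)^2=1$.

\emph{Step 2: a linear relation.} As $\chi(s)=0$, the scalar $T$ vanishes on $M$. So $\sum_{t\in\cS_0}\chi(s_{12}t)=0$. Let $E_{ij}=\frac1m\sum_\zeta s_{ij}s_{ij}^\zeta$. It is the averaging idempotent of a cyclic group of diagonal matrices.

We sort the reflections $t$ by the number of indices they share with $s_{12}$. Since $r\geq4$, the products with one shared index are all conjugate in $W_0$. Dividing by $m$, we get
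\begin{equation}\label{trace}
\xi_2+2(r-2)\,\xi_1+\binom{r-2}2\xi_0=0,
\end{equation}
where $\xi_2=\chi(E_{12})$, $\xi_1=\chi(s_{12}s_{23})$ and $\xi_0=\chi(s_{12}s_{34}E_{34})$. Here $0\le\xi_2\le1$ and $\xi_1\in\{1,\frac14,-\frac12\}$. Moreover $\xi_0$ is real with $|\xi_0|\le\xi_2$, because the involution $s_{12}s_{34}$ commutes with $E_{34}$.

\emph{Step 3: conclusion.} Let $r=4$. Then \eqref{trace} forces $\xi_1=-\frac12$, and hence $\xi_2=1$. So $t_1t_2^{-1}$ acts trivially on $M$, and therefore on all pieces of $\bla$. Thus $\bla$ has a single nonempty part and $\dim M\le3$, a contradiction.

Let $r\geq5$. The $s_{12}s_{34}^\zeta$ are then conjugate in $W_0$, so $\xi_0=\chi(s_{12}s_{34})\in\{0,\pm1\}$. If $\xi_0=\pm1$, the double transpositions act by scalars. The perfect group $\mathfrak A_r$ that they generate then acts trivially, so $\xi_0=\xi_1=1$, against \eqref{trace}. If $\xi_0=0$, then $\xi_2=-2(r-2)\xi_1$ is negative or at least $3$, which is impossible.
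\end{proof}

\subsection{The exterior case}

\begin{lemma}\label{hooks}
If a piece of $\bla$ is in case {\rm(E)}, then $\bla$ is a hook of degree at least $2$.
\end{lemma}

\begin{proof}
Let $M=\Lambda^kU$ be such a piece, with $n=\dim U\geq4$. By \eqref{ext}, each $s\in\cS_0$ acts as $\pm\Lambda^kg_s$, with $g_s$ a reflection of order $2$. The sign and $g_s$ are unique, since the traceless part of a rank one projector is not the negative of another one when $n\geq3$. Hence $g_{sts}=g_sg_tg_s$, and the sign does not depend on $s$. Replacing $(U,k)$ by $(U^*,n-k)$ if necessary, we may take the sign to be $+$.

The $g_s$ generate a finite group. Write $U=U_1\oplus U_0$, where $U_1$ is spanned by their root lines and $U_0$ is their fixed space. The normalized trace of $s$ on the $W_0$-submodule $\Lambda^jU_1\otimes\Lambda^{k-j}U_0$ is $1-2j/\dim U_1$. If $U_0\neq0$, this submodule is nonzero for two values of $j$, which contradicts ($*$). So $U=U_1$.

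The group $W_0$ is generated by the simple transpositions and at most one further reflection. The root lines of these generators span a stable subspace, which contains all root lines and so equals $U$. Hence $r\geq n\geq4$, and the roots of the simple transpositions span a space of dimension at least $3$.

The Coxeter relations of $\Sym_r$ follow from $g_s^2=1$ and $g_{sts}=g_sg_tg_s$. So $U$ is an $\Sym_r$-module in which transpositions act as reflections. It is faithful: a proper quotient of $\Sym_r$ is generated by the images of two transpositions, so the roots would span at most a plane. The simple roots thus have the Gram matrix of type $A_{r-1}$, and $U$ is the sum of $[r-1,1]$ and a trivial module. Therefore the restriction of $M$ to $\Sym_r$ is a sum of hook representations.

As $t_1$ normalizes $\g$, all pieces of $\bla$ are in case (E), and the same holds for them. So the restriction of $V_{\bla}$ to $\Sym_4$ does not contain $[2,2]$. Now $[2,2]$ occurs in each of the induction products
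$$[2,2],\quad[2,1][1],\quad[2][2],\quad[1^2][1^2],\quad[2][1][1],\quad[1^2][1][1],\quad[1][1][1][1].$$
So $\bla$ contains no multipartition with these nonempty parts. Since $r\geq4$, the last three exclusions leave at most two nonempty parts. The first four then show that $\bla$ is a hook.

The degree of this hook is not $1$. Indeed $s$ would then be a reflection of $V_{\bla}$, whereas both of its eigenspaces on $M$ have dimension at least $3$.
\end{proof}

\begin{proof}[Proof of theorem \ref{series}]
Let $\bla$ be a hook of degree $k$, and let $\bla_1$ be the hook of degree $1$ with parts in the same positions. Up to twisting by some $\eta_\om$, the module $V_{\bla_1}$ is a reflection representation $U$, and $V_{\bla}$ is $\Lambda^kU$ with the same twist. By \eqref{ext}, a generator of $\g$ that acts on $V_{\bla_1}$ as $y$ acts on $V_{\bla}$ as $y^{[k]}$ plus a scalar. So $\g'$ has the same kernel on both modules. Since $\g'$ acts trivially on the modules of dimension $1$, it acts faithfully on $\bigoplus_{M\in\MM}M$.

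By lemmas \ref{nospin} and \ref{hooks}, every $M\in\MM$ is in case (L) or (O). A simple Lie algebra has at most one module in these two cases, up to duality. So two elements of $\MM$ correspond to the same simple ideal if and only if they are isomorphic or dual. Moreover $\g_M$ is $\osp(M)$ if $M$ is self-dual and $\fsl(M)$ otherwise. Lemma \ref{hom} completes the proof.
\end{proof}

As an example, take $m=r=3$. For non-resonant $f$ the theorem gives $\fsl_2\times\fsl_3^6\times\fsl_6$. For $f(z)=z-z^{-1}$, the six hooks of degree $1$ with two parts fall into four classes, and $([1],[1],[1])$ is opposite to itself. We then get $\fsl_2\times\fsl_3^4\times\fsp_6$.

\section{Applications to Zariski closures}

Let $W$ be a complex reflection group with pure braid group $P$, and let $\rho$ be any representation of $W$. For a reflecting hyperplane $H=\ker\alpha_H$, let $s_H$ be its distinguished reflection. The KZ form $\hbar\sum_H\rho(x_{s_H})\,d\alpha_H/\alpha_H$ of \cite{BMR} has a monodromy representation $R:P\to\GL(V_\rho\otimes K)$, where $K=\C((\hbar))$.

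By \cite[prop. 5.1]{IH3}, the Lie algebra of the Zariski closure of $R(P)$ contains $\rho(\HH(\tau))\otimes K$. The argument of \cite{IH2,IH3} then applies to the new parameters.

\begin{cor}
The Zariski closure of $R(P)$ is connected, and the derived algebra of its Lie algebra is $\rho(\HH(\tau)')\otimes K$. It is thus given by theorem \ref{T2} for all non-resonant $\tau$, and by theorem \ref{series} for all $\tau$ when $W=G(de,e,r)$ with $r\geq3$.
\end{cor}

\begin{proof}
Let $L\subset\GL(V_\rho)$ be the smallest algebraic group whose Lie algebra contains $\rho(\HH(\tau))$. It is connected, its formation commutes with extension of scalars, and $(\mathrm{Lie}\,L)'=\rho(\HH(\tau)')$; see \cite[\S7]{Bo}. The KZ form takes its values in $\mathrm{Lie}\,L$, so $R(P)\subset L(K)$. By the proposition just quoted, the closure of $R(P)$ contains $L_K$.
\end{proof}

\section{Special situations}

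\subsection{Reflection groups}

We first explain how the structure theorem of \cite{IH3} follows from ours.

\begin{prop}\label{bounds}
Let $\cS\subset G$ be stable under conjugation. Let $\UU\subset\cS$ be a set of $\ell$ elements that generates $G$ and meets every class of $\cS$. Then each $\rho$ has at most $\ell/2$ factors. An exterior model of a factor has $\dim U\le\ell$, and a spin model has $\dim U\le2\ell$.
\end{prop}

\begin{proof}
For $s\in\UU$ we can write $s=\exp\sigma(s)$, so $\Ad(s)$ preserves $\HT(\UU)$. Hence $\HT(\UU)$ is $G$-stable and equals $\HT(\cS)$. So $\g_\theta$ is generated by the $\dot\theta(p_{s,\zeta})$ with $s$ in $\UU$ and in the domain of $\theta$. There are at least two such $s$, as $\g_\theta$ is not abelian. In a model, their root lines or planes span a $\g_\theta$-stable subspace of $U$, which is all of $U$ by lemma \ref{models}.
\end{proof}

Let $W$ be irreducible of rank at least $2$, with a reflection of order greater than $2$. If $W=G(de,e,r)$ with $r\ge3$, we apply theorem \ref{series} to $f(z)=z^e$. The pieces are then the irreducible representations of $W$ of dimension at least $2$.

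Every other such $W$, except $G_{32}$, is generated by at most three distinguished reflections. So each $\rho$ of dimension at least $2$ has one factor, and neither case (E) nor a spin model occurs. The ideals are $\fsl(V_\rho)$ or $\osp(V_\rho)$, and $\approx$ reduces to isomorphism and duality of factors. This is the relation $\approx$ of \cite{IH3}.

The group $G_{32}\simeq\mathbb Z/3\times\mathrm{Sp}_4(\mathbb F_3)$ has one class of distinguished reflections, and $\ell=4$. It has no irreducible representation of dimension $8$, hence no spin model. In case (E) we have $\dim U=4$. As in lemma \ref{hooks}, the $g_s$ satisfy $g_{sts^{-1}}=g_sg_tg_s^{-1}$, and they have order $3$. So they satisfy the defining relations of $G_{32}$, and $\rho$ is a twisted exterior square of a reflection representation. This recovers \cite[theorem 1]{IH3}.

The two irregularities met in \cite{IH2} also fit into theorem \ref{T1}. The algebra $\fso_4$ for $F_4$ comes from a representation with two factors. The two representations of $H_4$ that are linked by triality have a common spin model.

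In \cite[\S7.1]{IH3} it is stated that, for $G(de,e,r)$ with $d>2$ even and $r\geq3$, the distinguished reflections generate a Lie algebra with smaller semisimple part than $\HH'$. Proposition \ref{reduction} shows that the two semisimple parts are always equal. The argument given there relies on the automorphism that inverts the $t_i$ and fixes $\Sym_r$. That automorphism does not fix the generators $s_{ij}^\zeta$ with $\zeta\neq\pm1$, so it does not yield the isomorphism of Lie algebra representations that is needed.

Finally, let $W$ be $G_4$, $G_{25}$ or $G_{32}$. The parameter defined by $x_s=s+as^2$ is resonant exactly when $a\in-\mu_3$. For $a=1$, theorem \ref{T2} says that $\HH(\tau)'$ is obtained from $\HH'$ by deleting the ideals of those $\rho$ in which $s$ has spectrum $\mu_3\setminus\{1\}$. This agrees with the computer results of \cite[\S7.2]{IH3} for $G_4$ and $G_{25}$, and it also covers $G_{32}$.

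\subsection{Other groups}

\begin{cor}
Let $\cS$ be a conjugacy class that generates $G$. Then $\HH(\cS)'=[\C G,\C G]=\bigoplus_\rho\fsl(V_\rho)$ in each of the following cases.
\begin{enumerate}
\item $G$ has odd order.
\item $G$ is a nonabelian simple group and the elements of $\cS$ have order at least $6$.
\item $G=\mathfrak A_n$ with $n\geq5$, and $\cS$ consists of the $3$-cycles.
\end{enumerate}
\end{cor}

\begin{proof}
By theorem \ref{T1} it suffices to show that no $\rho$ of dimension at least $2$ is quadratic. In case (3), $\rho$ is faithful, so its restriction to $\mathfrak A_4$ contains the irreducible representation of dimension $3$. A $3$-cycle has three eigenvalues there.

For (1) and (2) we use a classical argument of Blichfeldt. Suppose $\rho$ is quadratic, and choose $s,t\in\cS$ whose images do not commute. An algebra generated by two projectors has no simple module of dimension greater than $2$. So the restriction of $\rho$ to $\langle s,t\rangle$ has an irreducible component of dimension $2$. This is impossible in case (1).

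In case (2), $\rho$ is faithful and $\rho(G)$ contains no scalar other than $1$. So the ratio of the two eigenvalues of $\rho(s)$ has order at least $6$, and likewise for $t$. The images of $s$ and $t$ in $\mathrm{PGL}_2(\C)$ would then be two elements of order at least $6$ that generate a finite noncyclic group. No dihedral or polyhedral group has such a pair of generators.
\end{proof}

Spin models occur in every dimension. Let $n\geq8$, let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\C^n$, and let $U$ be the hyperplane of vectors with coordinate sum $0$. The elements $\frac12(\varepsilon_i-\varepsilon_j)(\varepsilon_j-\varepsilon_k)\in\Spin(U)$, with $i,j,k$ distinct, are the lifts of order $3$ of the $3$-cycles. They form a class $\cS$ that generates the double cover of $\mathfrak A_n$.

Each of them has the form $-\frac12+\frac{\sqrt3}2uv$ with $(u,v)$ orthonormal, and these elements $uv$ span $\fso(U)$. So the simple modules of the even Clifford algebra are factors with a common spin model, and $\fso_{n-1}$ is an ideal of $\HH(\cS)$. For even $n$ it is an orthogonal algebra in an odd number of variables, a type that does not appear in \cite{IH2,IH3}.

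\end{document}
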